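# Pattern and wavenumber selection in highly permeable ferrofluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of a ferrofluid layer in a normal magnetic field is studied without expanding in the amplitude of the surface deflection. For large susceptibility $\chi$, matching upper and lower bounds reduce the exact energy to a one-dimensional functional for slender peaks. The flat surface ceases to be the ground state at the field $H_M\simeq a_*\chi^{-3/8}(\ln\chi)^{1/8}H_c$, whatever the depth of the layer. The constant $a_*$ is fixed by a variational problem and lies between 1.56 and 1.62. Above $H_M$ the density of peaks is of order $(H_0/H_M-1)(\ln\chi/\chi)^{1/2}$ in capillary units. Among patterns with one peak per cell, hexagons have lower energy than squares.

## I. Introduction

A sufficiently strong vertical magnetic field turns the flat surface of a ferrofluid into an array of peaks [1]. The peaks are at rest, so the selection of their arrangement and spacing is a problem of energy minimization. The transition is hysteretic: patterns with less energy than the flat surface exist already below the linear threshold. The field at which they first appear is the Maxwell field $H_M$.

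Gailitis [2] and Kuznetsov and Spektor [3] expanded the energy in the amplitude of the pattern for small susceptibility $\chi$. Friedrichs and Engel [4] extended the expansion to layers of finite depth and obtained Maxwell points, the relative stability of ridges, squares and hexagons, and the preferred wavenumber. They also located the limits of the method. In a deep layer the quartic terms fail to saturate squares for $\chi>0.41$ and hexagons for $\chi>1.05$, and their analysis of hexagons ends at $\chi\approx0.56$.

Later amplitude equations [5] and bifurcation theorems [6] are likewise confined to small deflections. Finite amplitudes have been studied numerically and experimentally for particular fluids [7,8]. Parini and Stylianou [9] treated the existence problem in a bounded container without a smallness assumption. A model in which the peak is a half-ellipsoid of prescribed radius suggested that the width of the hysteresis saturates as $\chi$ grows [10]. To our knowledge, none of the published work determines the Maxwell field, the wavenumber or the planform at large $\chi$.

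In the present paper we address these three questions for the energy functional of [4] in the limit $\chi\to\infty$. We obtain the Maxwell field with its sharp prefactor, uniformly in the depth, and the limiting ground state energy above it. Both results allow all periodic profiles to compete, with cells of any size and any number of peaks per cell. We then bound the selected wavenumber from both sides and compare hexagons with the other lattices.

Our trial states follow the slender-body description of drops in strong fields by Stone, Lister and Brenner [11]. The main task is to show that no other profile does better. For this we combine Lipschitz truncation [12] with an average over discs of all positions and sizes, in the manner of Fefferman and de la Llave [13]. A related average over scales was used for a logarithmic energy by Conti, Garroni and Müller [14]. The comparison of lattices rests on Montgomery's theorem [15], which has been applied in a similar way to droplet arrays [16].

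Section II puts the energy into a convenient form. Section III introduces the trial states and the reduced energy, and section IV proves the matching lower bound. Section V gives the Maxwell field and the ground state energy. Sections VI and VII treat wavenumber and pattern selection, and section VIII discusses the results and their limitations.

## II. Basic equations

The fluid occupies $-d<z<\zeta({\bf r})$, where ${\bf r}=(x,y)$ and $0<d\le\infty$. It has density $\rho$, surface tension $\sigma$ and constant relative permeability $\mu=1+\chi$. We put $m=\mu$ in the fluid and $m=1$ elsewhere. Lengths are measured in units of $\sqrt{\sigma/\rho g}$ and energies per area in units of $\sigma$. The applied field $H_0$ is compared with the linear threshold of a deep layer [1],

$$H_c^2=\frac{2\mu(\mu+1)\sqrt{\rho g\sigma}}{\mu_0\chi^2}.\tag{1}$$

A *profile* is a Lipschitz function $\zeta\ge-d$ that is periodic with respect to some planar lattice and has $\langle\zeta\rangle=0$. Brackets denote the horizontal average, and $|E|=\langle1_E\rangle$ is the area fraction of a periodic set. Relative to the flat state, the hydrostatic and surface energies add up to

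$$K=\langle u\rangle,\qquad u=\tfrac12\zeta^2+\sqrt{1+|\nabla\zeta|^2}-1 .\tag{2}$$

The magnetic energy in [4] is $-\frac12\mu_0\chi\langle\int_{-d}^\zeta{\bf H}_0\cdot{\bf H}\,dz\rangle$. We write the induction as $\mu_0H_0({\bf e}_z+\chi{\bf V}/\mu)$. The field ${\bf V}=({\bf V}_h,V_z)$ is periodic, square integrable and divergence free, so that $\langle V_z\rangle=0$ at every height. The equation $\nabla\times{\bf H}=0$ says that ${\bf V}/m-1_{\rm fluid}\,{\bf e}_z$ is a gradient. This is the Euler equation of

$$G[\zeta]=\max_{\bf V}\Big\{2\Big\langle\int_0^\zeta V_z\,dz\Big\rangle-\|{\bf V}\|^2\Big\},\qquad \|{\bf V}\|^2=\Big\langle\int\frac{|{\bf V}|^2}{m}\,dz\Big\rangle .\tag{3}$$

At the maximum $G=\langle\int_0^\zeta V_z\,dz\rangle$. The exact energy relative to the flat state is therefore

$$f[\zeta]=K-\beta G,\qquad \beta=\frac{\mu+1}{\mu}\,\frac{H_0^2}{H_c^2}.\tag{4}$$

The Maxwell field $H_M$ is the largest field at which $f\ge0$ for all profiles. Below $H_M$ every non-flat profile has $f>0$.

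The scales appropriate to large $\mu$ are

$$\Lambda=\ln\mu,\quad L=\Big(\frac{\mu\Lambda}{4}\Big)^{1/4},\quad f_0=\frac{L^2}{\mu}=\frac{\Lambda}{4L^2},\quad n_0=\frac{f_0}{\pi},\quad b=\frac{\beta\mu}{L}.\tag{5}$$

Peaks will have heights of order $L$, radii of order $1/L$ and number densities of order $n_0$. The parameter $b$ measures the field. In these units $f/f_0=\min_{\bf V}F$, where

$$F=\mathcal K+b\mathcal J-2b\mathcal I,\qquad \mathcal K=\frac K{f_0},\quad \mathcal J=\frac{\|{\bf V}\|^2}{L},\quad\mathcal I=\frac1L\Big\langle\int_0^\zeta V_z\,dz\Big\rangle .\tag{6}$$

Below, $b$ is bounded by a fixed number $B$ and $\chi$ is large. Unless stated otherwise, the positive constants $c$ and $C$ depend only on $B$.

## III. The needle ansatz

### A. The reduced energy

A *needle* is a pair of compactly supported functions $(R,\phi)$ of $t=z/L\ge0$, with $R\ge0$ bounded and non-increasing and $\phi\in H^1$. It describes a peak of radius $R/L$ carrying the flux $\phi/n_0$. We define

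$$A=\int(tR^2+2R)\,dt,\qquad N=\int\Big(\frac{\phi^2}{R^2}+\phi'^2\Big)dt,\qquad I=\int\phi\,dt ,\tag{7}$$

with $0/0=0$. Here $A$ is the hydrostatic and surface energy. The two terms of $N$ are the field energy inside the needle and that of the flux leaking from its side.

A *population* is a measurable family of needles $(R_w,\phi_w)$ with uniformly bounded $R_w$, together with a finite measure $\nu(dw)$ for which $\int(A+N)\,d\nu<\infty$. The measure is the number density in units of $n_0$. The reduced energy is

$$E_b=\int[A+b(N-2I)]\,d\nu+b\int\Theta_\nu^2\,dt,\qquad\Theta_\nu(t)=\int\phi_w(t)\,d\nu .\tag{8}$$

Its last term accounts for the flux that the needles withdraw from the air. We put

$$e(b)=\inf_{\rm populations}E_b,\qquad b_*=\inf_{\rm needles}\frac{AN}{I^2}.\tag{9}$$

### B. Trial states

Draw $n$ needles independently from a population of total mass $\bar\nu$ and give each the weight $\bar\nu/n$. The expected reduced energy is $E_b+O(1/n)$. To approach $e(b)$ it thus suffices to use finitely many needles of equal weight. Approximating $R_i$ from above, we may assume that it is smooth, with $R_i>0$ and $R_i'<0$, on an interval $[0,T']$ containing the supports of all $\phi_i$, and zero beyond it. Constants in this subsection depend on these needles.

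Let $\Omega$ be a parallelogram of fixed shape and area $\ell^2=n/(\bar\nu n_0)$. At fixed, distinct relative positions ${\bf r}_i$ inside it, erect peaks of radius $\varrho_i(z)=R_i/L$ on a flat base $z=0$. Put $\Phi_i(z)=\phi_i/n_0$. Let $\Pi_i$ be the indicator of the cross section of peak $i$, divided by its area. Let $U_i$ solve $-\Delta_hU_i=\Pi_i-\ell^{-2}$ in $\Omega$ with Neumann conditions. For $z>0$ we take

$$V_z=\sum_i\Phi_i(\Pi_i-\ell^{-2}),\qquad {\bf V}_h=\sum_i\Big[\Phi_i'\nabla U_i+\Phi_i\Pi_i\frac{\varrho_i'}{\varrho_i}({\bf r}-{\bf r}_i)\Big].\tag{10}$$

The flux $v=V_z({\bf r},0)$ is supplied through a slab of fluid $-D<z<0$ by

$$V_z=(1+z/D)\,v,\qquad{\bf V}_h=D^{-1}\nabla(-\Delta_h)^{-1}v ,\tag{11}$$

with $D=L^{-2}$. The resulting field is divergence free, and no flux leaves the block above and below $\Omega$.

The logarithmic singularity of the Neumann function gives

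$$\int_\Omega\nabla U_i\cdot\nabla U_j=\frac{\delta_{ij}}{2\pi}\ln\frac{\ell}{\varrho_i}+O(1)=\delta_{ij}\frac{\Lambda}{4\pi}+O(1).$$

Now tile the plane with such blocks. Up to terms that vanish as $\chi\to\infty$, the contributions to $\mathcal J$ are at most as follows:

- $V_z$ in the peaks gives $\iint\phi^2/R^2\,dt\,d\nu$.
- $V_z$ in the air gives $\int\Theta_\nu^2\,dt$.
- The first part of ${\bf V}_h$ gives $\iint\phi'^2\,dt\,d\nu$.
- The second part of ${\bf V}_h$ is negligible, since it is confined to the peaks and $\varrho_i'=O(L^{-2})$.
- The slab gives $O(\Lambda/L)$.

Moreover $\mathcal I\to\int I\,d\nu$, and $\mathcal K\le\int A\,d\nu$ because $\sqrt{1+p^2}-1\le p$. The mean height of the surface is $O(\Lambda/L^3)$. Subtracting it lowers $\mathcal K$ and leaves $\mathcal I$ unchanged. Hence

$$f/f_0\le E_b+o(1)\qquad\text{for all } d\ge2L^{-2}.\tag{12}$$

### C. Properties of the reduced energy

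Hölder's inequality gives $X:=\int|\phi|^{2/3}\le A^{2/3}N^{1/3}$, and $\sup|\phi|^{4/3}\le\frac43(XN)^{1/2}$. The integral $\int|\phi|$ is bounded by $X\sup|\phi|^{1/3}$. It is also bounded by $t\sup|\phi|+(AN/t)^{1/2}$ for any $t$, and we choose $t=A^{1/6}$. This yields

$$\sup|\phi|\le CA^{1/4}N^{1/2},\qquad \Big(\int|\phi|\Big)^2\le CN\min(A^{3/2},A^{5/6}).\tag{13}$$

In particular, if $A\le CI^2/N$, then both $A$ and $I^2/N$ are bounded above and below by positive constants.

To bound $b_*$ from below, divide $\phi^2/R^2$ in the ratio $2:1$ and apply the inequality of arithmetic and geometric means:

$$\frac{tR^2+2R}{b}+\frac{\phi^2}{R^2}-2\phi\ \ge\ \alpha|\phi|^{2/3}-2h|\phi|,\qquad \alpha=\Big(\frac3b\Big)^{2/3},\quad h=\Big(1-\sqrt{\frac{2t}{3b}}\Big)_+ .$$

Let $y(t)$ solve $\frac32y'(\alpha-y^2)=h^2$ with $y(0)=0$. Since $\int h^2=b/4$, the solution stays below $\sqrt\alpha$ provided $b/4<\alpha^{3/2}$, that is, provided $b^2<12$. Expanding $(\phi'+y\,{\rm sgn}\phi\,|\phi|^{1/3})^2\ge0$ and integrating by parts, we find

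$$\frac Ab+N-2I\ge\int\Big[(\alpha-y^2)|\phi|^{2/3}+\tfrac32y'|\phi|^{4/3}-2h|\phi|\Big]dt\ge0 .$$

Optimizing the amplitude of $\phi$ gives $b_*\ge\sqrt{12}$.

For an upper bound take $R=(8/\lambda)(1-t^2/\lambda^2)_+$ and $\phi=(1-t^2/\lambda^2)_+^{3/2}$. Then $A=64/3$, $N=\lambda^3/96+6/(5\lambda)$ and $I=3\pi\lambda/16$. With $\lambda=4.3$ we arrive at

$$2\sqrt3\le b_*<3.69 .\tag{14}$$

For $b\le b_*$ every needle has $A+b(N-2I)\ge A-bI^2/N\ge0$, so $e(b)=0$. For all $b$, the inequality $A+bN\ge2\int\sqrt{bt}\,|\phi|$ and pointwise minimization in $\Theta_\nu$ give $e(b)\ge-b^2/6$. As a finite infimum of affine functions of $b$, the function $e$ is continuous. Above threshold,

$$-21(b-b_*)^2\le e(b)\le-c\,(b-b_*)^2\qquad(b_*<b\le B).\tag{15}$$

For the right inequality, choose a needle with $AN/I^2\le(b+b_*)/2$, normalized to $I=N$. By (13), $I\ge c$ and $\int\phi^2\le C$. It remains to minimize $\bar\nu(A-bI)+b\bar\nu^2\int\phi^2$ over $\bar\nu$.

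For the left inequality we may assume $b\le3b_*$, since otherwise it follows from $e\ge-b^2/6$. The quantity $A+bN$ is at least $2b_*\int|\phi|$ and at least $2\int\sqrt{b_*t}\,|\phi|$. Average these bounds with weights $1-\theta$ and $\theta=(b-b_*)/2b_*$. The resulting coefficient of $2|\phi|$ is at least $b$ for $t\ge9b_*$, and at least $b-\frac32(b-b_*)$ everywhere. Thus $E_b\ge\int_0^{9b_*}[b\Theta_\nu^2-3(b-b_*)|\Theta_\nu|]\,dt$, which proves the claim.

## IV. Ferrofluid surface with arbitrary profile

We now assign to an arbitrary state $(\zeta,{\bf V})$ with $F\le0$ a population whose reduced energy essentially bounds $F$ from below. By mollification ${\bf V}$ may be taken smooth. We use only that $m=1$ above the surface and $m\le\mu$ below it, so all estimates are uniform in $d$.

### A. Preliminary bounds

Since $\langle V_z\rangle=0$, the lower limit in $\mathcal I$ may be moved to any level $Z>0$. The Cauchy–Schwarz inequality gives

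$$L^2\mathcal I^2\le\|{\bf V}\|^2\langle(Z-\zeta)_++\mu(\zeta-Z)_+\rangle\le\|{\bf V}\|^2(Z+\mu K/Z).$$

With $Z=2bL$ it follows that $F\ge\mathcal K/2-2b^2$. States with $F\le0$ therefore satisfy

$$\mathcal K\le4b^2,\qquad\mathcal J\le16b .\tag{16}$$

At height $z=Lt>0$ let $j(t)=\langle|{\bf V}|^2/m\rangle$, so that $\int j\,dt\le\mathcal J$. Let $j_f$, $j_v$ and $j_h$ be the contributions to $j$ of $V_z$ in the fluid, $V_z$ in the air and ${\bf V}_h$ in the air. For a periodic weight $\xi({\bf r})$ define

$$\Theta_\xi(t)=\langle\xi\,1_{\zeta>Lt}V_z\rangle,$$

and write $\Theta$ when $\xi=1$. From $\mu|\{\zeta>Lt\}|\le2\mathcal K/t^2$ and $\langle V_z\rangle=0$ we obtain

$$\Theta_\xi^2\le2\sup|\xi|^2\,\mathcal Kj/t^2,\qquad\Theta^2\le j_v .\tag{17}$$

The relevant heights will lie between $t_1=\Lambda^{-11}$ and $T=\Lambda^4$. We put $z_1=Lt_1$. A function of $t$ is called *small* if the integral of its square over $[t_1,T]$ is at most $C\Lambda^{-5}\mathcal K\mathcal J$. No attempt is made to optimize the powers of $\Lambda$.

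### B. The lower part of the surface

We first show that the surface below $z_1$ is unimportant:

$$\Big|\mathcal I-\int_{t_1}^\infty\Theta\,dt\Big|\le C\Lambda^{-3/2}(\mathcal K\mathcal J)^{1/2}.\tag{18}$$

Let $u^*$ be the Hardy–Littlewood maximal function of $u$. It obeys the weak type inequality $|\{u^*>a\}|\le CK/a$ [17]. Put $E_1=\{u^*\le\sqrt\mu\}$ and $E_2=\{u^*\le c_1/\sqrt\mu\}$, with $c_1$ a small constant.

Take ${\bf r}\in E_2$ and ${\bf r}'\in E_1$ at distance $s$, and let $\mathcal D$ be the disc of radius $2s$ about ${\bf r}$. At either point ${\bf p}\in\{{\bf r},{\bf r}'\}$, $\zeta$ differs from its mean over $\mathcal D$ by at most $C\int_{\mathcal D}|\nabla\zeta({\bf w})|\,|{\bf w}-{\bf p}|^{-1}d{\bf w}$ (Lemma 7.16 of [18]). For $0<\tau\le1$ we have $|\nabla\zeta|\le\tau+3u/\tau$. Splitting the integral at $|{\bf w}-{\bf p}|=\varrho$ gives

$$\int_{\mathcal D}\frac{u}{|{\bf w}-{\bf p}|}\le2\pi\varrho\,u^*({\bf p})+\frac{4\pi s^2}{\varrho}u^*({\bf r})\le6\pi s\sqrt{c_1}\qquad\text{for }\varrho=s\sqrt{c_1/\mu}.$$

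Choosing first $\tau$ and then $c_1$ small, we conclude that $|\zeta({\bf r})-\zeta({\bf r}')|\le s$.

Let $\bar\zeta$ be $\zeta$ truncated to $[-z_1,z_1]$, and define

$$\tilde\zeta({\bf r})=\max\Big\{-z_1,\ \sup_{{\bf r}'\in E_1}\big[\bar\zeta({\bf r}')-|{\bf r}-{\bf r}'|\big]\Big\}.$$

Then $|\nabla\tilde\zeta|\le1$ and $|\tilde\zeta|\le z_1$. Moreover $\tilde\zeta\ge\bar\zeta$ on $E_1$ and $\tilde\zeta=\bar\zeta$ on $E_2$. The two gradients agree almost everywhere where the functions agree, so

$$|\{\tilde\zeta<\bar\zeta\}|\le\frac{CK}{\sqrt\mu},\qquad|\{\tilde\zeta\ne\bar\zeta\}|+\langle|\nabla\tilde\zeta|^2\rangle\le CK\sqrt\mu .$$

With $Z=L\Lambda^{-4}$ we introduce the test potential

$$\Psi=(z-\tilde\zeta)_+\quad(z\le z_1),\qquad\Psi=z_1-\tilde\zeta\,\big(1-(z-z_1)/Z\big)_+\quad(z\ge z_1).$$

The left side of (18) equals $L^{-1}|\langle\int{\bf V}\cdot{\bf Y}\,dz\rangle|$ with ${\bf Y}=1_{\zeta<z<z_1}{\bf e}_z-\nabla\Psi$, because ${\bf V}$ is orthogonal to $\nabla\Psi$.

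The air contributes at most $(\tilde\zeta-\zeta)_++3Z|\nabla\tilde\zeta|^2+\tilde\zeta^2/Z$ to $\int m|{\bf Y}|^2dz$. The average of this expression is at most $CKZ\sqrt\mu$. Below the surface the contribution is at most $6\mu Z$ where $\tilde\zeta<\bar\zeta$. Elsewhere it arises only above $z_1$, at points with $\tilde\zeta=z_1$ and $\nabla\tilde\zeta=0$, and is at most $\mu(z_1/Z)^2(\zeta-z_1)_+$. Altogether

$$\Big\langle\int m|{\bf Y}|^2dz\Big\rangle\le CK\Big(Z\sqrt\mu+\frac{\mu z_1}{Z^2}\Big)\le C\Lambda^{-3}L\mathcal K ,$$

and (18) follows from the Cauchy–Schwarz inequality.

### C. Crowded regions

Call a point *crowded* if the integral of $u$ over the disc of radius $LT$ around it exceeds $\Lambda^{14}$. Let $\omega=(1-{\rm dist}/LT)_+$, where ${\rm dist}$ is the distance to the crowded set. Wherever $\omega>0$, the disc of radius $2LT$ contains energy at least $\Lambda^{14}$. Markov's inequality therefore gives

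$$a_\omega:=|\{\omega>0\}|\le\pi\Lambda^{-5}\mathcal K .$$

We claim that $\Theta_\omega$ is small. It differs from $Y(t)=\langle\omega V_z\rangle$ by at most $(a_\omega j)^{1/2}$, which is small. Since $Y'=L\langle\nabla\omega\cdot{\bf V}_h\rangle$, both $|Y|$ and $T|Y'|$ are bounded by $[j\,(a_\omega+2\mathcal K/t^2)]^{1/2}$. Comparing $Y(t)$ with its mean over $[T,2T]$, we find for $t\le T$

$$Y(t)^2\le\frac{4\mathcal J}{T^2}\Big(2Ta_\omega+\frac{2\mathcal K}{t}\Big).\tag{19}$$

Integration over $[t_1,T]$ proves the claim.

### D. Decomposition into needles

A *window* $w$ is a horizontal disc with center ${\bf r}_0$ and radius $s$, where

$$s_-=\Lambda^{40}/L\le s\le s_+=L\Lambda^{-40}.$$

Letting ${\bf r}_0$ range over one period cell of area $S$, we give the windows the measure

$$d\nu_0=\frac1{n_0}\,\frac{d{\bf r}_0}{\pi s^2S}\,\frac{ds}{s\Lambda_s},\qquad\Lambda_s=\ln\frac{s_+}{s_-}=\frac\Lambda2-O(\ln\Lambda).\tag{20}$$

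Every periodic function $p$ then satisfies $n_0\int d\nu_0\int_wp=\langle p\rangle$. For each window define

$$\kappa_w=\frac1\pi\int_wu,\qquad R_w^2=\frac{L^2}{\pi}\int_w1_{\zeta>Lt},\qquad\psi_w=n_0\int_w1_{\zeta>Lt}V_z,\qquad\varphi_w=n_0\int_wV_z .$$

Thus $\int\kappa_w\,d\nu_0=\mathcal K$ and $\int\psi_w\,d\nu_0=\Theta$. The Cauchy–Schwarz inequality in each window gives

$$\int\frac{\psi_w^2}{R_w^2}\,d\nu_0\le j_f,\qquad\int(\varphi_w-\psi_w)^2d\nu_0\le f_0s_+^2j_v\le\Lambda^{-79}j .\tag{21}$$

Call a window *isolated* if $\zeta\le z_1/2$ on its rim. On $\{\zeta>z\}$ with $z\ge\sqrt2$ we have $u\ge\frac12(\zeta^2-z^2)+|\nabla\zeta|$. For isolated windows, the coarea formula and the isoperimetric inequality then yield

$$\kappa_w\ge\int_{t_1/2}^\infty(tR_w^2+2R_w)\,dt .\tag{22}$$

Above $z_1$ the wall of an isolated window lies in the air. Hence $\varphi_w'=-n_0L\oint{\bf X}\cdot{\bf n}$ with ${\bf X}=1_{\zeta<z}{\bf V}_h$. As a function of ${\bf r}_0$ the contour integral is a convolution. Its Fourier multiplier has modulus $2\pi s|J_1(ks)|$, where $J_1$ is the Bessel function. Parseval's identity and $\int_0^\infty J_1(x)^2dx/x=\frac12$ give

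$$\int_{\rm isolated}\varphi_w'^2\,d\nu_0\le\frac{2\pi n_0L^2}{\Lambda_s}\,j_h=\frac{\Lambda}{2\Lambda_s}\,j_h .\tag{23}$$

The prefactor tends to 1. This is the step that produces the sharp constant, and it requires no information about the positions of the peaks.

We retain the isolated windows with $\kappa_w\ge\Lambda^{-27}$ and give them the measure $d\nu=(1-\omega({\bf r}_0))\,d\nu_0$. Then $\int d\nu\le\Lambda^{27}\mathcal K$. The centers of windows with positive weight are not crowded, so $\kappa_w\le\Lambda^{14}$. We claim that

$$\Theta-\int\varphi_w\,d\nu\quad\text{is small.}\tag{24}$$

There are three contributions to this difference.

(i) The weight $\omega({\bf r}_0)$ and the non-isolated windows together contribute $\Theta_\xi$. Here $\xi({\bf r})$ is the mean of $\omega({\bf r}_0)+(1-\omega({\bf r}_0))1_{\text{not isolated}}$ over windows containing ${\bf r}$, with $\ln s$ and ${\bf r}_0$ distributed uniformly.

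On the rim of a non-isolated window, either $\zeta\ge z_1/4$ throughout or $\zeta$ climbs from $z_1/4$ to $z_1/2$. In both cases $\oint u\ge z_1/4$. If one of the centers is not crowded, the disc of radius $2s$ about ${\bf r}$ contains energy at most $\Lambda^{14}$. Integrating $\oint u$ over ${\bf r}_0$ then shows that the fraction of non-isolated windows is at most $8\Lambda^{14}/(sz_1)$. Consequently

$$|\xi-\omega|\le\frac{s_+}{LT}+\frac{8\Lambda^{14}}{s_-z_1}\le C\Lambda^{-15}.$$

By (17), $\Theta_{\xi-\omega}$ is small, and so is $\Theta_\xi$.

(ii) For isolated windows with $\kappa_w<\Lambda^{-27}$, (22) gives $R_w^2\le\kappa_w^2/t_1^2\le\Lambda^{-5}\kappa_w$ for $t\ge t_1$. By (21), the square of their contribution to $\Theta$ is at most $\Lambda^{-5}\mathcal Kj_f$.

(iii) The replacement of $\psi_w$ by $\varphi_w$ in the retained windows causes an error whose square is at most $\Lambda^{27-79}\mathcal Kj$, again by (21).

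This proves (24).

### E. The lower bound

With each retained window we associate the needle

$$R=(R_w^2+\Lambda^{-64})^{1/2},\qquad\phi=\vartheta\varphi_w,\qquad\vartheta=\min(1,\,2-2t/T),$$

on $[t_1,T]$. We translate it by $-t_1$ and extend it by zero.

The enlarged radius raises $A$ by at most $3\Lambda^{-32}T\le3\kappa_w/\Lambda$. It also ensures that

$$\frac{\varphi_w^2}{R^2}\le\frac{\psi_w^2}{R_w^2}+\Lambda^{64}(\varphi_w-\psi_w)^2 ,$$

where the last term is negligible by (21). For $t\ge T/2$, (22) gives $R^2\le C\Lambda^{14}/T^2$, and so $\vartheta'^2\varphi_w^2\le C\Lambda^{-2}\varphi_w^2/R^2$. Hence

$$\phi'^2\le(1+\Lambda^{-1})\varphi_w'^2+C\Lambda^{-1}\varphi_w^2/R^2 .$$

By (24), the translated $\Theta_\nu$ differs from $\vartheta\Theta$ by a small function. The integral of a small function is at most $C\Lambda^{-1/2}(\mathcal K\mathcal J)^{1/2}$. By (17), $\int_{T/2}^\infty|\Theta|\le2(\mathcal K\mathcal J/T)^{1/2}$. Combining these facts with (16)–(18) and (21)–(23), and putting $\delta=C\Lambda^{-1/2}$, we have

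$$A\le\kappa'_w:=(1+\delta)\kappa_w,\qquad\int N\,d\nu+\int\Theta_\nu^2\,dt\le(1+\delta)\mathcal J,\qquad\Big|\mathcal I-\int I\,d\nu\Big|\le\delta(\mathcal K+\mathcal J).$$

Since $\int\kappa_w\,d\nu\le\mathcal K$, there is a number $\lambda=1-O(\delta)$ such that

$$F\ge\lambda\Big[\int(\kappa_w'+bN)\,d\nu+b\int\Theta_\nu^2\,dt\Big]-2b\int I\,d\nu .$$

Finally we multiply the flux of every needle by $\lambda$ and put $b'=b/\lambda^2$. In terms of the rescaled needles the central estimate reads

$$F\ \ge\ \lambda\Big\{\int[\kappa'_w+b'(N-2I)]\,d\nu+b'\int\Theta_\nu^2\,dt\Big\}\ \ge\ \lambda\,e(b').\tag{25}$$

All errors have been absorbed into factors close to 1. The estimate therefore applies even to profiles whose energy per area is arbitrarily small.

## V. Ferrofluid layer with arbitrary thickness

If $b<b_*$, then $e(b')=0$ for large $\chi$. By (25) no profile has negative energy, for any depth.

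If $b>b_*$, section III provides a block with $E_b<0$, whose total energy is at most $\pi nE_b/\bar\nu+o(1)$. The block needs a slab of thickness $D=L^{-2}$, but this can be gathered from a layer of any depth. Place the block on a plateau of height $D$ that tapers to zero over a border of unit width. The additional energy is $O(\ell^2D^2+D/L)=o(1)$. Surround the plateau by a flat surface and repeat it with a period so large that the mean height is below $d$. After subtracting the mean, we have an admissible profile of negative energy.

The Maxwell point thus tends to $b=b_*$. In terms of the field, this is our main result:

$$\boxed{\ \frac{H_M}{H_c}=(a_*+o(1))\,\frac{(\ln\chi)^{1/8}}{\chi^{3/8}},\qquad a_*=\Big(\frac{b_*}{\sqrt2}\Big)^{1/2},\qquad1.56<a_*<1.62\ }\tag{26}$$

as $\chi\to\infty$, **uniformly in $0<d\le\infty$**. The numerical bounds follow from (14).

By (3), $G$ increases with $\mu$, so the Maxwell value of $\beta$ does not increase with $\mu$. It is at most 2, as is seen for $m\equiv1$ from a weak sinusoidal deflection of unit wavenumber, for which $K\simeq\langle\zeta^2\rangle\simeq2G$. Hence (26) also fixes the order of $H_M$ for every fluid. There are absolute constants such that

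$$c\le\frac{H_M}{H_c}\,\frac{\mu^{3/8}}{(1+\ln\mu)^{1/8}}\le C\qquad\text{for all }\chi>0,\ d>0 .\tag{27}$$

Above the Maxwell point, (12), (25) and the continuity of $e$ determine the ground state energy. For every fixed $b$,

$$\lim_{\chi\to\infty}\ \frac{1}{f_0}\inf_\zeta f[\zeta]=e(b),\tag{28}$$

uniformly in $d\ge2L^{-2}$. By (15), the limit vanishes quadratically at threshold.

## VI. Wavenumber selection

We count as a *peak* every bounded connected component of $\{\zeta>t_0L\}$ whose area is at least $a_0/L^2$. The constants $t_0$ and $a_0$ depend only on $B$ and are fixed below. From now on $n$ denotes the number of peaks per unit area. Each peak has hydrostatic energy at least $t_0^2a_0/2$, so

$$n\le Cn_0\mathcal K .\tag{29}$$

For a bound in the other direction let $F<0$. Call a window *efficient* if $\kappa'_w+b'(N-2I)<0$. Such a window has $A\le\kappa'_w<b'I^2/N$ and $N<2I$. By (13), the quantities $\kappa_w$, $I^2/N$, $N$ and $\sup|\phi|$ are bounded, and $I>\kappa_w'/2b'\ge c$. Its contribution to (25) is at least

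$$A-b'I^2/N\ge-(b'-b_*)I^2/N\ge-C(b'-b_*).$$

The efficient windows therefore have measure at least $c|F|/(b'-b_*)$.

Each efficient window contains a peak. Indeed,

$$c\le I\le t_0\sup|\phi|+\Big(N\int_{t_0}^\infty R^2\,dt\Big)^{1/2},$$

so that $\int_{t_0}^\infty R_w^2\,dt\ge c$ if $t_0$ is small enough. Write $R_w^2=\sum_iR_{w,i}^2$, where $i$ labels the components of $\{\zeta>t_0L\}$ in the window. The argument leading to (22), applied to each component, gives $2\int_{t_0}^\infty\sum_iR_{w,i}\,dt\le\kappa_w$. It follows that

$$c\le\int_{t_0}^\infty R_w^2\,dt\le\tfrac12\kappa_w\max_iR_{w,i}(t_0).$$

One component thus has area at least $a_0/L^2$ for a suitable $a_0$. By (20), the windows that contain a peak have measure at most $n/n_0$. We conclude that

$$\frac n{n_0}\ge\frac{c\,|F|}{b'-b_*}.\tag{30}$$

Now fix $b\in(b_*,B]$ and consider any profiles with $f/f_0\to e(b)$ as $\chi\to\infty$. Apply (25) to the same profiles at the stronger field $2b-b_*$. With (15) this gives $(b-b_*)G/L\le84(b-b_*)^2+o(1)$. Since $f<0$, we have $\mathcal K\le bG/L\le C(b-b_*)$ for large $\chi$. Together with (15), (29) and (30), this shows that for large $\chi$

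$$c\,(b-b_*)\le\frac n{n_0}\le C\,(b-b_*).\tag{31}$$

The constants do not depend on $b$. The wavenumber $k=2\pi\sqrt n$ of ground states, and of all states of asymptotically the same energy, therefore obeys

$$c\le k\,\Big(\frac{H_0}{H_M}-1\Big)^{-1/2}\Big(\frac{\chi}{\ln\chi}\Big)^{1/4}\le C .\tag{32}$$

## VII. Pattern selection

The reduced energy does not depend on the arrangement of the needles. The planform is selected at relative order $1/\Lambda$.

By a *single-peak pattern* on a lattice $\Gamma$ we mean a $\Gamma$-periodic profile for which every set $\{\zeta>z\}$ is connected on the torus. This includes all profiles with one local maximum per cell. Fix $b>b_*$, the depth $d$, a number $e_0>0$ and a non-hexagonal lattice shape. In this section constants may depend on all of these. We prove the following statement.

*For large $\chi$, every single-peak pattern of the given shape with $f\le-e_0f_0$ has a hexagonal single-peak competitor with the same cell area and*

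$$f_{\rm hex}\le f-c\,f_0/\Lambda .\tag{33}$$

For small $e_0$, section III provides patterns with $f\le-e_0f_0$ on every lattice shape. Thus (33) implies that hexagons beat squares when each takes its own optimal wavenumber.

Choose a smooth ${\bf V}$ with $F\le f/f_0+\Lambda^{-2}$. There is one peak per cell, so by (29) and (30) the cell area $S=\ell^2$ is of order $1/n_0\sim L^2/\Lambda$. An efficient window exists and is isolated. By connectedness, its lattice translates contain the whole set $\{\zeta>z_1\}$. In each cell this set therefore lies in a disc of radius $s_+\ll\ell$.

Discard the region below $z_1$ and move the origin to this level. Continue ${\bf V}$ by reflection, with $V_z$ even and ${\bf V}_h$ odd in $z$. Let ${\bf M}$ be the part of this field inside the peak and its mirror image, and put $Q=-\nabla\cdot{\bf M}$. Let $W_\Gamma$ be the minimum of $\int|{\bf X}|^2$ per cell over $\Gamma$-periodic fields with $\nabla\cdot{\bf X}=Q$. Since ${\bf V}-{\bf M}$ is such a field,

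$$\mathcal J\ge\frac1{2SL}\Big(\frac1\mu\int|{\bf M}|^2+W_\Gamma\Big).\tag{34}$$

We now place the same peak, with the same ${\bf M}$, on the hexagonal lattice of cell area $S$. A Fourier transform in $z$ gives

$$W_\Gamma=\int\frac{dq}{2\pi}\,\big(Q_q,(q^2-\Delta_h)^{-1}Q_q\big).$$

The Green functions of the two lattices differ by

$$h_q({\bf r})=\int_0^\infty e^{-q^2\tau}\,[P_\Gamma-P_{\rm hex}]({\bf r},\tau)\,d\tau,\qquad P_\Gamma=\frac1{4\pi\tau}\sum_{{\bf y}\in\Gamma}e^{-|{\bf r}-{\bf y}|^2/4\tau}.$$

For $\tau\le\ell^2$ the terms with ${\bf y}=0$ cancel. For $\tau\ge\ell^2$ the constant terms in the Poisson-summed series cancel, because the cell areas agree. Hence

$$|\nabla^ih_q|\le C\ell^{-i}e^{-c|q|\ell}\qquad(|{\bf r}|\le4s_+,\ i\le2).$$

Montgomery's theorem [15] states that, among planar lattices of given cell area, the sum $\sum_{\bf y}e^{-a|{\bf y}|^2}$ is minimal for the hexagonal lattice, and only for it, for every $a>0$. Thus $h_q(0)>0$ for all $q$, and $h_q(0)\ge c$ for $|q|\ell\le1$.

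Multiply $h_q({\bf r}-{\bf r}')-h_q(0)$ in both variables by a cutoff that equals 1 near the disc and varies on the scale $s_+$. The resulting kernel has norm at most $Cs_+/\ell$ in the tensor square of the space with norm $(\int|\nabla p|^2+q^2|p|^2)^{1/2}$. The dual of this norm is the one appearing in $W_\Gamma$. Furthermore $\int Q_q\,d{\bf r}=-iq\Phi_q$, where $\Phi(z)=\int M_z\,d{\bf r}=S\,\Theta(t_1+|z|/L)$. It follows that

$$W_{\rm hex}\le\Big(1+\frac{Cs_+}{\ell}\Big)W_\Gamma-\int\frac{dq}{2\pi}\,h_q(0)\,q^2|\Phi_q|^2 .\tag{35}$$

Since $F\le-e_0/2$, (18) gives $\int_{t_1}^\infty\Theta\,dt\ge c$. By (17), $\int\Theta^2\le C$ and $\int_t^\infty|\Theta|\le Ct^{-1/2}$. Hence $|\Phi_q|\ge cSL$ for $|q|\le c/L$. The last integral in (35) is thus at least $cS^2/L$. Divided by $2SL$, it is at least $c/\Lambda$.

Let ${\bf X}$ be the minimizer for $W_{\rm hex}$, and use the divergence-free field ${\bf V}'={\bf M}+{\bf X}$ for $z>0$. Inside the peak,

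$$|{\bf V}'|^2/\mu\le(1+\mu^{-1/2})|{\bf M}|^2/\mu+|{\bf X}|^2 .$$

By (34) and (35), the value of $\mathcal J$ has been lowered by at least $c/\Lambda$. The field ${\bf X}$ changes $\mathcal I$ by at most $C(K/z_1L)^{1/2}$, which is negligible. The region discarded at the beginning changes it by $O(\Lambda^{-3/2})$, according to (18).

It remains to connect the peak to the layer. Choose a level in $[0,z_1]$ at which $\langle|{\bf V}'|^2/m\rangle\le C/t_1$, discard everything below it, and use it as the new flat base. By the second inequality in (17), this changes $\mathcal I$ by $O(t_1^{1/2})$.

Supply the flux $v=V_z'$ at this level through the slab (11), now with $D=\min(1,d/2)$ and periodic boundary conditions. The cost in $\|{\bf V}\|^2$ is at most

$$\mu^{-1}\big(D\langle v^2\rangle+D^{-1}\langle|\nabla\Delta_h^{-1}v|^2\rangle\big).$$

The first term is $O(\Lambda^{11})$. In the second we split $v$ into its parts in the air and in the peak, and subtract their means. The air part gives $O(\ell^2\Lambda^{11}/\mu)$ by Poincaré's inequality. The other part, $v_f$, is supported on an area of at most $C/z_1^2$ per cell. The inequalities of Sobolev and Hölder give

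$$\|\nabla\Delta_h^{-1}v_f\|_2^2\le C\ell\,\|v_f\|_{4/3}^2\le C(\ell/z_1)\|v_f\|_2^2 .$$

The slab therefore adds $O(\Lambda^{22}/L)$ to $\mathcal J$.

The mean height of the new surface tends to zero and may be subtracted. None of these operations increases $\mathcal K$, and the result is a single-peak pattern. The gain $c/\Lambda$ exceeds all the errors, which are $O(\Lambda^{-3/2})$. This proves (33).

## VIII. Discussion

We have determined the energy of a highly permeable ferrofluid layer without assuming small amplitudes. The expansion of Friedrichs and Engel [4] describes hexagons for $\chi<0.56$. Equations (26), (28), (32) and (33) answer the corresponding questions about the ground state at the opposite end of the susceptibility axis. Equation (27) gives the order of the Maxwell field in between.

The behavior differs from the perturbative one in several respects. At small $\chi$ the Maxwell field lies slightly below the linear threshold and depends on the depth [4]. At large $\chi$ it is a vanishing fraction of $H_c$, and the depth drops out at leading order. The interval of fields in which the flat surface is metastable thus comes to fill the whole subcritical range. A model with a fixed peak radius [10] cannot capture this, because the relevant needles shrink like $1/L$.

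The wavenumber found in [4] starts near the critical value and decreases with the field. Here it lies far below the critical value and grows, within constant factors, like the square root of the distance from the Maxwell field. Needles enter in increasing numbers and screen one another, much as flux lines enter a type-II superconductor.

In the quartic theory, small hexagons are unstable to squares at onset for $\chi>0.56$. Our result shows that, at large $\chi$ and near the Maxwell field, fully developed hexagons nevertheless have lower energy than squares.

Several limitations should be kept in mind. The sharp statements are asymptotic, and the error terms contain high powers of $\ln\chi$. We therefore claim no numerical accuracy for existing ferrofluids, and the constants in (27) are not explicit. The constant $b_*$ is characterized exactly by (9), but we have only enclosed it between the bounds (14).

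As in [4], the magnetization is linear and the surface is a graph. The second assumption enters (23), since overhanging branches could carry flux through the wall of a window. Our results concern energies and not local stability. Finally, (33) compares lattices with one peak per cell. Whether the hexagonal lattice is optimal among all arrangements, including those with peaks of unequal size, is not decided here.
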